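\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz-cd}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\un}{\underline{n}}
\newcommand{\pr}{\mathrm{pr}}
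\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Schur}{\mathrm{S}}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\title[The Derived Borel--Weil--Bott Theorem]{A Short Proof of the Derived Borel--Weil--Bott Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Jiang's Borel--Weil--Bott theorem for derived flag schemes of perfect complexes of Tor-amplitude in $[0,1]$. It works over any prestack and, for dominant weights, in any characteristic. Neither side of the formula is computed. Instead, we use two elementary bounds on Tor-amplitude:
\begin{enumerate}
\item one for the derived Schur functor, depending only on the size of the partition;
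\item one for the pushforward of the line bundle, depending only on the length of the flag and the number of relations in a presentation of the complex.
\end{enumerate}
Neither bound grows when a free summand is added to the complex. A depth argument then reduces the theorem to its classical case.
\end{abstract}

\maketitle

\section{Introduction}

The Borel--Weil--Bott theorem realizes Schur modules as the cohomology of line bundles on flag varieties. Jiang \cite{J22} extended it from vector spaces to two-term complexes over an arbitrary base, and used the extension to construct semiorthogonal decompositions of derived Grassmannians \cite{J23}. The objective of this paper is to deduce the derived theorem from the classical one by comparing homological degrees.

\subsection{The Derived Borel--Weil--Bott Theorem}
Let $\sE$ be a connective complex on a prestack $X$, and let $n\ge1$. The derived flag scheme $\pr\colon\Flag(\sE;\un)\to X$ classifies chains of quotients
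\[
\sE\to\sQ_n\to\cdots\to\sQ_1\to\sQ_0=0,
\]
where $\sQ_i$ is a vector bundle of rank $i$. It carries line bundles $\sL_i=\fib(\sQ_i\to\sQ_{i-1})$ and $\sL(\lambda)=\bigotimes_i\sL_i^{\otimes\lambda_i}$ for $\lambda\in\ZZ^n$. We write $\dS^\lambda$ for the derived Schur functor of a partition $\lambda$. We put $\rho=(n-1,\dots,1,0)$ and $w\bullet\lambda=w(\lambda+\rho)-\rho$ for $w\in\mathfrak S_n$, and write $\ell(w)$ for the length of $w$.

\begin{theoremstar}[{\textbf{Jiang} \cite[Theorems 5.26 and 5.35]{J22}; Theorems \ref{thm:dominant} and \ref{thm:Bott} below}]
Assume that $\sE$ is perfect, of Tor-amplitude in $[0,1]$ and of rank $\ge n$.
\begin{enumerate}
\item \textup{(Characteristic-free).} For every partition $\lambda=(\lambda_1,\dots,\lambda_n)$, the canonical morphism $\theta_\sE\colon\dS^\lambda(\sE)\to\pr_*\sL(\lambda)$ is an equivalence of perfect complexes.
\item \textup{(Characteristic zero).} Let $X$ be defined over $\QQ$, and let $\lambda+\rho\in\ZZ_{\ge0}^n$ (for instance, $\lambda\in\ZZ_{\ge0}^n$). Then exactly one of the following holds.
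\begin{enumerate}
\item We have $\lambda_i-\lambda_j=i-j$ for some $1\le i<j\le n$, and $\pr_*\sL(\lambda)\simeq0$.\footnote{The range $j\le n-1$ printed in \cite{J22} should read $j\le n$, as the case $n=2$, $\lambda=(0,1)$ shows.}
\item There is a unique $w\in\mathfrak S_n$ for which $w\bullet\lambda$ is a partition, and there is a natural equivalence $\pr_*\sL(\lambda)\simeq\dS^{w\bullet\lambda}(\sE)[-\ell(w)]$.
\end{enumerate}
\end{enumerate}
\end{theoremstar}

The versions for Grassmannians and partial flag schemes follow formally (Corollary \ref{cor:partial}).

\subsection{Strategy of the Proof}
The substance of the theorem is assertion (1). It can be checked over fields $\kappa$, where $\sE=\kappa^N\oplus\kappa^m[1]$ with $N\ge m+n$. We use induction on $m$, the case $m=0$ being classical. For $m\ge1$ there are three observations.
\begin{enumerate}[label=(\alph*)]
\item The complex $\dS^\lambda(\sE)$ lies in homological degrees $[0,|\lambda|]$ (Lemma \ref{lem:Schur}).
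\item The complex $\pr_*\sL(\lambda)$ lies in homological degrees $[0,mn]$ (Lemma \ref{lem:flag}).
\item If $\theta_\sE$ is not an equivalence, then $\dS^\lambda(\sE)$ has homology in some degree $\ge mN$. The reason is that the cone of $\theta$ for the generic $N\times m$ matrix is, by induction, supported at one point of an affine space of dimension $mN$.
\end{enumerate}
By (a) and (c), the theorem holds for large $N$. So for large $N$, the complex $\dS^\lambda(\sE)$ satisfies the bound in (b). This bound passes to direct summands, and hence holds for every $N$. Since $mn<mN$, a second application of (c) completes the proof.

\subsection{Related Works}
The only earlier proof known to us is that of \cite{J22}. It shows that, for the generic matrix, the two sides are resolutions of the same module. This takes three steps.
\begin{itemize}[leftmargin=*]
\item The pushforward is analyzed using Cauchy filtrations and the characteristic-free Littlewood--Richardson rule \cite[Lemmas 5.17--5.19]{J22}.
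\item The derived Schur functor is identified with a Schur complex \cite[Proposition 3.34]{J22}, to which the acyclicity theorem of Akin, Buchsbaum and Weyman \cite{ABW} applies.
\item The two presentations are matched using a Borel--Weil theorem for skew shapes and a calculation with standard tableaux \cite[Lemmas 5.20 and 5.24]{J22}.
\end{itemize}
None of these steps is needed here, and no result of \cite{J22} is used. Apart from general formalism, we quote only the freeness of Schur modules and the classical theorem of Borel--Weil, Bott and Kempf over a field. Both are also inputs of \cite{J22}.

We do take from \cite{J22} the definitions, the morphism $\theta$, the use of generic matrices and Koszul complexes, and the passage from complete to partial flags. Our other tools also have earlier sources. Lemma \ref{lem:Schur} is a case of the length estimate of Dold and Puppe \cite[\S4]{DP}. The use of $\PP^1$-bundles in Lemma \ref{lem:flag} goes back to Demazure \cite{Dem}, and the lower bound in that lemma is close to a vanishing theorem of Buchweitz, Leuschke and Van den Bergh \cite[Proposition 1.4]{BLV}. Lemma \ref{lem:depth} is the socle argument behind the acyclicity lemma of Peskine and Szpiro \cite{PS}. Depth arguments are a standard way to prove acyclicity of complexes built from polynomial functors (see \cite{ABW,TW}); here one is applied to the cone of $\theta$. Passing to large rank is likewise familiar in the theory of polynomial functors; see \cite{RV} for stabilization of cohomology on flag varieties.

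Over $\mathbb C$, Sam \cite{Sam} proves a Borel--Weil theorem for super Grassmannians by different methods. It contains a $\ZZ/2$-graded analogue of the case $\sE=\mathbb C^N\oplus\mathbb C^m[1]$. For recent work on derived Grassmannians, see Jiang and Zong \cite{JZ}.

\subsection{Notations and Conventions}
\begin{enumerate}[leftmargin=*]
\item (\textbf{Derived convention}). A \emph{derived ring} is a simplicial commutative ring, and a \emph{prestack} is a functor from derived rings to spaces. The letter $R$ always denotes an ordinary commutative ring. Pushforwards, pullbacks and tensor products are derived. Grading is homological, and a \emph{quotient} is a map that is surjective on $\pi_0$.
\item (\textbf{Base change}). Pushforward along a quasi-compact separated relative derived scheme commutes with arbitrary base change and satisfies the projection formula; see \cite[Proposition 3.10]{BFN} and \cite[Proposition 6.3.4.1]{SAG}.
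\item (\textbf{Nakayama's lemma}). If $C$ is a perfect $R$-complex and $C\otimes_R\kappa(\mathfrak p)\simeq0$ for a prime $\mathfrak p$, then $C_{\mathfrak p}\simeq0$.
\item (\textbf{Two-term complexes}). A \emph{two-term complex} is a perfect complex of Tor-amplitude in $[0,1]$. Over a derived ring $A$, it is Zariski locally of the form $\cofib(A^m\to A^N)$, and its rank is then $N-m$. Indeed, the fiber of any quotient map from $A^N$ to it is perfect and flat, hence finite projective \cite[\S7.2.4]{HA}.
\end{enumerate}

\section{Derived Schur Functors}

This section recalls the definition of derived Schur functors and proves the first bound.

\subsection{Classical and Derived Schur Functors}
Let $\lambda$ be a partition with transpose $\lambda^t$, and let $P$ be a finite free $R$-module. The Schur module $\Schur^\lambda(P)$ is the image of the composite
\[
\bigotimes\nolimits_j\bigwedge\nolimits^{\lambda^t_j}P\longrightarrow P^{\otimes|\lambda|}\longrightarrow\bigotimes\nolimits_i\Sym^{\lambda_i}P,
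\]
which comultiplies along the columns of $\lambda$ and multiplies along its rows. In particular, it is functorially a quotient of $P^{\otimes|\lambda|}$, and $\Schur^{0}(P)=R$. It is finite free, and its formation commutes with base change \cite[Theorem II.2.16]{ABW}.

Consider pairs $(A,M)$ consisting of a derived ring and a connective complex over it. Their $\infty$-category is freely generated under sifted colimits by the pairs in which $A=\ZZ[x_1,\dots,x_s]$ and $M$ is finite free \cite[Proposition 25.2.1.2]{SAG}. The \emph{derived Schur functor} $(A,M)\mapsto(A,\dS^\lambda_A(M))$ is the extension of $\Schur^\lambda$ from these pairs that preserves sifted colimits.

As for symmetric powers \cite[\S25.2.3]{SAG}, the map $A'\otimes_A\dS^\lambda_A(M)\to\dS^\lambda_{A'}(A'\otimes_AM)$ is an equivalence for every $A\to A'$. Indeed, taking sifted colimits in $M$ reduces this to finite free $M$, and thus to $A=\ZZ$. Taking sifted colimits in $A'$ then reduces it to polynomial rings, where it is classical. It follows that $\dS^\lambda$ is defined for connective complexes on any prestack and commutes with pullback. It also follows that the natural map $\dS^\lambda_R(P)\to\Schur^\lambda(P)$ is an equivalence for finite free $P$ over any ordinary ring $R$.

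\subsection{Tor-amplitudes of Derived Schur Functors}

\begin{lemma}[First Bound]\label{lem:Schur}
If $\sE=\cofib(R^m\to R^N)$, then $\dS^\lambda(\sE)$ is perfect of Tor-amplitude in $[0,|\lambda|]$.
\end{lemma}

\begin{proof}
Under the Dold--Kan correspondence, $\sE$ is the realization of a simplicial module with terms $P_p=R^N\oplus(R^m)^{\oplus p}$. The $p$ degeneracy maps $P_{p-1}\to P_p$ are the inclusions that omit one copy of $R^m$. Hence $\dS^\lambda(\sE)$ is represented by the normalized chain complex of $\Schur^\lambda(P_\bullet)$. Its $p$th term is $\Schur^\lambda(P_p)$ modulo degenerate elements. This is a direct summand of $\Schur^\lambda(P_p)$, so it is finite projective.

The module $\Schur^\lambda(P_p)$ is spanned by the images of tensor products of $|\lambda|$ basis vectors. If $p>|\lambda|$, each such product misses one of the copies of $R^m$, and so is degenerate. Thus the $p$th term vanishes for $p>|\lambda|$.
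\end{proof}

\section{Derived Flag Schemes}

This section constructs the morphism $\theta$, recalls the classical theorem, and proves the second bound. Throughout, $\sE$ is a two-term complex on a prestack $X$.

\subsection{Derived Flag Schemes as Zero Loci}\label{sec:zero}
For $\bd=(0<d_1<\dots<d_k)$, the prestack $\Flag(\sE;\bd)$ sends $\eta\colon\Spec A\to X$ to the space of chains of quotients $\eta^*\sE\to\sQ_{d_k}\to\dots\to\sQ_{d_1}$, where $\sQ_d$ is a vector bundle of rank $d$. We put $\un=(1,\dots,n)$ and $\Grass(\sE;d)=\Flag(\sE;(d))$. By definition these prestacks are compatible with base change. The usual charts cover $\Flag(\ZZ^N;\bd)$ by affine spaces, so it is the classical flag scheme.

Suppose that $\sE=\cofib(s\colon\sO_X\to\sE')$ with $\sE'$ connective. A quotient $\sE\to\sQ$ is the same as a quotient $\sE'\to\sQ$ together with a nullhomotopy of its composite with $s$. In other words, the natural map
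\begin{equation}\label{eq:iota}
\iota\colon\Flag(\sE;\bd)\to\Flag(\sE';\bd)
\end{equation}
is the inclusion of the derived zero locus of the section of $\sQ_{d_k}$ induced by $s$. Imposing the relations of a local presentation one at a time, we see that $\Flag(\sE;\bd)$ is, locally on $X$, a closed derived subscheme of $\Flag(\sO_X^N;\bd)$. In particular, for $\pr\colon\Flag(\sE;\un)\to X$ and $\lambda\in\ZZ^n$, the formation of
\[
\HH_\lambda(\sE):=\pr_*\sL(\lambda)
\]
commutes with arbitrary base change.

\subsection{The Comparison Morphism}

\begin{construction}\label{constr:theta}
Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition. Flags of vector bundles $\sQ_n\to\dots\to\sQ_1$ are classified by the stack $\mathbf BB$, where $B\subseteq\GL_n$ is the lower triangular subgroup over $\ZZ$. The line bundle $\sL(\lambda)$ corresponds to the character $\lambda$ of $B$. The module $\Schur^\lambda(\ZZ^n)$ has highest weight $\lambda$, and this weight space is freely generated by the image of $\bigotimes_j(e_1\wedge\dots\wedge e_{\lambda_j^t})$. Since $B$ lowers weights, projection to this weight space is a $B$-equivariant surjection onto the character $\lambda$. It pulls back to a quotient $\dS^\lambda(\sQ_n)\to\sL(\lambda)$ on $\Flag(\sE;\un)$. We define
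\[
\theta_\sE\colon\dS^\lambda(\sE)\to\HH_\lambda(\sE)
\]
to be adjoint to the composite $\pr^*\dS^\lambda(\sE)\simeq\dS^\lambda(\pr^*\sE)\to\dS^\lambda(\sQ_n)\to\sL(\lambda)$.
\end{construction}

The morphism $\theta$ is compatible with base change. Moreover, a quotient $\sE'\to\sE$ induces a map $\Flag(\sE;\un)\to\Flag(\sE';\un)$, along which the universal quotient $\sE'\to\sQ_n$ pulls back to the composite $\sE'\to\sE\to\sQ_n$. Hence the following square commutes:
\begin{equation}\label{eq:square}
\begin{tikzcd}
\dS^\lambda(\sE')\ar[r,"\theta_{\sE'}"]\ar[d]&\HH_\lambda(\sE')\ar[d,"\text{restriction}"]\\
\dS^\lambda(\sE)\ar[r,"\theta_\sE"]&\HH_\lambda(\sE).
\end{tikzcd}
\end{equation}

\subsection{The Classical Borel--Weil--Bott Theorem}
We quote the following theorem of Borel--Weil, Bott \cite{Bott} and Kempf \cite{Kempf}; see \cite[\S4.1]{Wey} and \cite[II.2.8, II.4.5 and II.5.5]{Jan}.

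\begin{theorem}[Classical Case]\label{thm:classical}
Let $\kappa$ be a field and let $\lambda\in\ZZ^n$.
\begin{enumerate}
\item If $\lambda$ is a partition and $N\ge n$, then $\HH_\lambda(\kappa^N)$ is concentrated in degree $0$ and is isomorphic to $\Schur^\lambda(\kappa^N)$ as a representation of the algebraic group $\GL_N$. Every endomorphism of this representation is a scalar.
\item Let $\kappa=\QQ$. If $\lambda+\rho$ has a repeated entry, then $\HH_\lambda(\QQ^n)\simeq0$. If $w\bullet\lambda$ is a partition, then $\HH_\lambda(\QQ^n)\simeq\HH_{w\bullet\lambda}(\QQ^n)[-\ell(w)]$, equivariantly for $\GL_n$.
\end{enumerate}
\end{theorem}

Assertion (1) is usually stated on $\Flag(\kappa^N;\underline N)$, with $\lambda$ extended by zeros. The two forms agree because the flag bundle $\Flag(\kappa^N;\underline N)\to\Flag(\kappa^N;\un)$ pushes $\sO$ forward to $\sO$.

\begin{corollary}\label{cor:free}
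If $\lambda$ is a partition and $N\ge n$, then $\theta_{R^N}$ is an equivalence.
\end{corollary}

\begin{proof}
Over a field, $\theta$ is $\GL_N$-equivariant. It is nonzero, since its adjoint surjects onto $\sL(\lambda)$. So it is an isomorphism by Theorem \ref{thm:classical}(1). Over $\ZZ$, its cofiber is perfect because the flag scheme is smooth and proper, and hence vanishes by Nakayama's lemma. The general case follows by base change.
\end{proof}

\subsection{Tor-amplitudes of Pushforwards}
For the sake of the induction, the next lemma allows some negative weights.

\begin{lemma}[Second Bound]\label{lem:flag}
Let $\sE=\cofib(R^m\to R^N)$ have rank $r=N-m\ge n$, and let $\lambda\in\ZZ^n$ satisfy $\lambda_1\ge\dots\ge\lambda_n\ge n-r$. Then $\HH_\lambda(\sE)$ is perfect of Tor-amplitude in $[0,mn]$, and the restriction map $\HH_\lambda(R^N)\to\HH_\lambda(\sE)$ is surjective on $\pi_0$.
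\end{lemma}

\begin{proof}
We use induction on $m$. Let $m=0$. If $\lambda_n\ge0$, then $\HH_\lambda(R^N)$ is finite free by Corollary \ref{cor:free}. Otherwise $-(N-n)\le\lambda_n\le-1$. The map forgetting $\sQ_n$ is a $\PP^{N-n}$-bundle on which $\sL(\lambda)$ has relative degree $\lambda_n$, so $\HH_\lambda(R^N)\simeq0$.

Let $m\ge1$. Dropping the last relation gives a complex $\sE'=\cofib(R^{m-1}\to R^N)$ of rank $r+1$, with $\sE=\cofib(R\to\sE')$. We first show:
\begin{itemize}
\item[$(*)$] For $I\subseteq\{1,\dots,n\}$ with indicator vector $\varepsilon_I\in\ZZ^n$, the complex $\HH_{\lambda-\varepsilon_I}(\sE')$ is perfect of Tor-amplitude in $[0,(m-1)n]$.
\end{itemize}
Put $\mu=\lambda-\varepsilon_I$, so that $\mu_n\ge n-(r+1)$. If $\mu$ is non-increasing, the induction hypothesis applies. If not, then $\mu_i-\mu_{i+1}=-1$ for some $i<n$. The map forgetting $\sQ_i$ is the $\PP^1$-bundle of line bundle quotients of $\fib(\sQ_{i+1}\to\sQ_{i-1})$. On it, $\sL_i$ and $\sL_{i+1}$ have relative degrees $1$ and $-1$, and the other $\sL_j$ are pulled back from the base. So $\sL(\mu)$ has relative degree $-1$, and $\HH_\mu(\sE')\simeq0$. This proves $(*)$.

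By \eqref{eq:iota}, $\iota\colon\Flag(\sE;\un)\to\Flag(\sE';\un)$ is the derived zero locus of a section of $\sQ_n$. The Koszul complex therefore gives $\cofib(\sO\to\iota_*\sO)$ a finite filtration with graded pieces $(\bigwedge^j\sQ_n^\vee)[j]$ for $1\le j\le n$. The universal flag in turn filters $\bigwedge^j\sQ_n^\vee$ by the line bundles $\sL(-\varepsilon_I)$ with $|I|=j$. Tensoring with $\sL(\lambda)$ and pushing forward, we find that
\[
\cofib\big(\HH_\lambda(\sE')\to\HH_\lambda(\sE)\big)
\]
is a finite iterated extension of the complexes $\HH_{\lambda-\varepsilon_I}(\sE')[|I|]$ with $I\ne\emptyset$. By $(*)$, it is perfect of Tor-amplitude in $[1,mn]$. Both assertions for $\sE$ now follow from those for $\sE'$.
\end{proof}

\section{Proof of the Borel--Weil--Bott Theorem}

The main argument is in \S\ref{sec:fields}, which treats complexes over a field. The remaining subsections deduce the general statements by base change.

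\subsection{A Preliminary Version: Complexes over Fields}\label{sec:fields}

\begin{lemma}[Depth]\label{lem:depth}
Let $\kappa$ be a field, $R=\kappa[x_1,\dots,x_D]$ and $\mathfrak m=(x_1,\dots,x_D)$. Let $C$ be a nonzero perfect $R$-complex supported at $\mathfrak m$, and let $b$ be the largest integer with $\pi_bC\ne0$. Then $\pi_{b+D}(C\otimes_R\kappa)\ne0$, where $\kappa=R/\mathfrak m$.
\end{lemma}

\begin{proof}
The Koszul resolution of $\kappa$ has length $D$, so $(\tau_{<b}C)\otimes_R\kappa$ lies in degrees $<b+D$. Therefore
\[
\pi_{b+D}(C\otimes_R\kappa)\cong\Tor_D^R(\pi_bC,\kappa)\cong\{c\in\pi_bC\mid\mathfrak mc=0\}.
\]
This is nonzero because $\pi_bC$ is a nonzero module of finite length.
\end{proof}

\begin{proposition}\label{prop:field}
Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition, and let $\sE$ be a two-term complex of rank $\ge n$ over a field $\kappa$. Then $\theta_\sE$ is an equivalence.
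\end{proposition}

\begin{proof}
We use induction on $m=\dim\pi_1\sE$, for all fields and all ranks $\ge n$ at once. The case $m=0$ is Corollary \ref{cor:free}. Fix $m\ge1$ and $\kappa$. The complexes to be treated are $\sE_N=\kappa^N\oplus\kappa^m[1]$ for $N\ge m+n$; note that $mN>mn$. We claim:
\begin{itemize}
\item[$(**)$] If $\pi_i\,\dS^\lambda(\sE_N)=0$ for all $i\ge mN$, then $\theta_{\sE_N}$ is an equivalence.
\end{itemize}

Let $R=\kappa[x_{ij}]$ be the coordinate ring of the space of $N\times m$ matrices, and let $\sU=\cofib(R^m\to R^N)$ be given by the generic matrix. Its fiber at the origin $\mathfrak m$ is $\sE_N$. Put $C=\cofib(\theta_\sU)$. By Lemmas \ref{lem:Schur} and \ref{lem:flag}, the source and target of $\theta_\sU$ are perfect and connective. Consider the square \eqref{eq:square} for $R^N\to\sU$. Its top arrow is an equivalence by Corollary \ref{cor:free}, and its right arrow is surjective on $\pi_0$ by Lemma \ref{lem:flag}. So $\theta_\sU$ is surjective on $\pi_0$. Thus $C$ is perfect and $\pi_iC=0$ for $i\le0$.

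At a prime $\mathfrak p\ne\mathfrak m$ the generic matrix is nonzero. So $\sU\otimes_R\kappa(\mathfrak p)$ has rank $N-m\ge n$, and its $\pi_1$ has dimension $<m$. By the induction hypothesis and Nakayama's lemma, $C$ is supported at $\mathfrak m$.

Suppose that $C\not\simeq0$. By Lemma \ref{lem:depth}, in which $b\ge1$, there is an $i\ge mN+1$ with $\pi_i(C\otimes_R\kappa)\ne0$. Base change gives an exact sequence
\[
\pi_i\,\HH_\lambda(\sE_N)\to\pi_i(C\otimes_R\kappa)\to\pi_{i-1}\,\dS^\lambda(\sE_N).
\]
The left term vanishes by Lemma \ref{lem:flag}, since $i>mn$. The right term vanishes by the hypothesis of $(**)$. This contradiction shows that $C\simeq0$, and proves $(**)$.

Now let $N\ge m+n$ be arbitrary, and choose $N'>\max(N,|\lambda|)$. By Lemma \ref{lem:Schur}, the hypothesis of $(**)$ holds for $N'$. Hence $\dS^\lambda(\sE_{N'})\simeq\HH_\lambda(\sE_{N'})$, and this complex lies in degrees $\le mn$ by Lemma \ref{lem:flag}. Since $\sE_N$ is a retract of $\sE_{N'}$ and $\dS^\lambda$ is a functor, $\dS^\lambda(\sE_N)$ is a retract of $\dS^\lambda(\sE_{N'})$. It therefore also lies in degrees $\le mn<mN$, and $(**)$ applies to $N$.
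\end{proof}

\subsection{Dominant Weights}

\begin{theorem}[Borel--Weil--Bott Theorem: Dominant Weights]\label{thm:dominant}
Let $\sE$ be a two-term complex of rank $\ge n$ on a prestack $X$, and let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition. Then $\theta_\sE\colon\dS^\lambda(\sE)\to\pr_*\sL(\lambda)$ is an equivalence of perfect complexes.
\end{theorem}

\begin{proof}
The assertion can be tested after pullback to affine derived schemes, and there it is Zariski local. Since $\theta$ commutes with base change, we may assume that $X=\Spec A$ and $\sE=\cofib(A^m\to A^N)$ with $N-m\ge n$. The entries of the presenting matrix define a map $\ZZ[x_{ij}]\to A$, and $\sE$ is the pullback of the complex given by the generic matrix. So we may assume that $A=\ZZ[x_{ij}]$. Then both sides are perfect by Lemmas \ref{lem:Schur} and \ref{lem:flag}. The cofiber of $\theta_\sE$ vanishes over every residue field by Proposition \ref{prop:field}, so it is zero by Nakayama's lemma.
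\end{proof}

\subsection{Non-dominant Weights}

\begin{theorem}[Borel--Weil--Bott Theorem: Non-dominant Weights]\label{thm:Bott}
Let $\sE$ be a two-term complex of rank $\ge n$ on a prestack $X$ over $\QQ$, and let $\lambda\in\ZZ^n$.
\begin{enumerate}
\item If $\lambda_i-\lambda_j=i-j$ for some $1\le i<j\le n$, then $\pr_*\sL(\lambda)\simeq0$.
\item If $w\bullet\lambda$ is a partition, then $\pr_*\sL(\lambda)\simeq\dS^{w\bullet\lambda}(\sE)[-\ell(w)]$, naturally in $(X,\sE)$.
\end{enumerate}
If $\lambda+\rho\in\ZZ^n_{\ge0}$, then exactly one of these cases occurs, and in case \textup{(2)} the permutation $w$ is unique.
\end{theorem}

\begin{proof}
The condition in (1) says that $\lambda+\rho$ has a repeated entry. The condition in (2) says that $w(\lambda+\rho)$ is strictly decreasing and non-negative. This gives the last assertion.

Factor $\pr$ as $\Flag(\sE;\un)\xrightarrow{q}\Grass(\sE;n)\xrightarrow{p}X$. The map $q$ is the complete flag bundle of the vector bundle $\sQ_n$. Together with its line bundles, it is the base change of
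\[
[\Flag(\QQ^n;\un)/\GL_{n,\QQ}]\longrightarrow\mathbf B\GL_{n,\QQ}
\]
along the map classifying $\sQ_n$. By base change, Theorem \ref{thm:classical}(2) gives $q_*\sL(\lambda)\simeq0$ in case (1), and $q_*\sL(\lambda)\simeq q_*\sL(w\bullet\lambda)[-\ell(w)]$ in case (2). Now apply $p_*$ and Theorem \ref{thm:dominant}. The resulting equivalence is natural because it is built from $\theta_\sE$ and Bott's isomorphism of $\GL_{n,\QQ}$-representations, which does not depend on $(X,\sE)$.
\end{proof}

\begin{remark}[Positive Characteristic]
The same proof works over any field, for those weights for which the conclusion of Theorem \ref{thm:classical}(2) holds over that field. This includes the weights covered by \cite[Corollary II.5.5]{Jan}; compare \cite[Variant 5.37]{J22}.
\end{remark}

\subsection{Derived Grassmannians and Partial Flag Schemes}
Let $\bd=(d_1<\dots<d_k)$ be a sequence in $[1,n]$, and put $d_0=0$ and $d_{k+1}=n$. On $\pr_\bd\colon\Flag(\sE;\bd)\to X$, set
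\[
\sV_j=\fib(\sQ_{d_j}\to\sQ_{d_{j-1}})\quad(1\le j\le k),\qquad\sV_{k+1}=\fib(\pr_\bd^*\sE\to\sQ_{d_k}).
\]
Let $\lambda\in\ZZ^n$ be such that each block $\lambda^{(j)}=(\lambda_{d_{j-1}+1},\dots,\lambda_{d_j})$ is a partition, and put $\sV(\lambda)=\bigotimes_{j=1}^{k+1}\dS^{\lambda^{(j)}}(\sV_j)$. If $d_k=n$, the index $j=k+1$ is omitted throughout.

\begin{corollary}[Partial Flag Schemes]\label{cor:partial}
If $\sE$ is a two-term complex of rank $\ge n$, then $(\pr_\bd)_*\sV(\lambda)\simeq\pr_*\sL(\lambda)$ canonically. Thus $(\pr_\bd)_*\sV(\lambda)\simeq\dS^\lambda(\sE)$ when $\lambda$ is a partition, and over $\QQ$ this pushforward is given by Theorem \ref{thm:Bott}.
\end{corollary}

\begin{proof}
Inserting intermediate quotients into the $j$th step of a partial flag is the same as choosing a flag of quotients of $\sV_j$. One passes between the two by taking fibers and pushouts. So the forgetful map $f\colon\Flag(\sE;\un)\to\Flag(\sE;\bd)$ is the fiber product, over $\Flag(\sE;\bd)$, of the flag schemes $\Flag(\sV_j;\underline{d_j-d_{j-1}})$. Under this identification, $\sL(\lambda)$ is the external product of the $\sL(\lambda^{(j)})$.

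Each $\sV_j$ is locally a direct summand of $\pr_\bd^*\sE$, so it is a two-term complex, and its rank is at least $d_j-d_{j-1}$. Theorem \ref{thm:dominant}, base change and the projection formula give $f_*\sL(\lambda)\simeq\sV(\lambda)$. Now apply $(\pr_\bd)_*$.
\end{proof}

The case $\bd=(d)$ is the Borel--Weil--Bott theorem for the derived Grassmannian $\Grass(\sE;d)$.

\end{document}
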